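\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\opt}{\mathtt{OPT}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calP}{\mathcal{P}}

\begin{document}

\title{Globally Fair Online Routing:\\ The Optimal Competitive Ratio Is $\Theta(\log^2 m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online routing, sessions arrive one at a time, receive permanent paths, and share the bandwidth of a network with $m$ edges. An algorithm is \emph{globally $\alpha$-fair} if, for every $k$, its $k$ poorest sessions together receive at least a $1/\alpha$ fraction of what the $k$ poorest receive in any offline solution. Equivalently, it approximates all monotone symmetric concave welfare functions at once. Earlier upper bounds grow without limit with the load on the network, and the known lower bound is $\Omega(\log m)$. We show that the optimal ratio is $\Theta(\log^2 m)$ when rates may be adjusted but paths may not. The upper bound is a deterministic polynomial-time algorithm whose guarantee depends on \emph{neither the number of sessions nor the capacities}. The lower bound holds for randomized algorithms on directed acyclic networks with unit capacities. More precisely, the optimal ratio is $\Theta(\log m\cdot\log\min\{m,U\})$, where $U\ge2$ bounds the ratio of the largest capacity to the optimal max-min rate.
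\end{abstract}

\section{Problem Statement}

We study online routing with fair bandwidth sharing. Maximizing throughput can starve the sessions with long paths, while maximizing the smallest rate can waste most of the throughput. Global fairness asks for one solution that is good for these two objectives and for all those in between.

A network is a directed or undirected graph with edge set $E$, where $|E|=m\ge2$ and each edge $e$ has a capacity $c_e>0$. Sessions $i=1,2,\dots$ arrive online. Session $i$ names a source and a different destination, and $\calP_i\neq\emptyset$ is the set of simple paths between them. The algorithm must choose $P_i\in\calP_i$ at once and can never change it. After each arrival, it assigns rates $b_i\ge0$ to all sessions present, subject to the capacities. Rates may be revised at later arrivals.

For a vector $x$, let $S_k(x)$ be the sum of its $k$ smallest entries. For an instance with $N$ sessions and for $k\in[N]=\{1,\dots,N\}$, the offline optimum is
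\begin{subequations}\label{p:offline}
\begin{align}
\opt_k=\max_{Q_i,x_i}\quad & S_k(x),\\
\text{s.t.}\quad & \sum\nolimits_{i:\,e\in Q_i}x_i\le c_e, \quad\forall e\in E,\\
& Q_i\in\calP_i,\ x_i\ge0, \quad\forall i\in[N].
\end{align}
\end{subequations}
Thus $\opt_1$ is the max-min rate and $\opt_N$ is the maximum throughput. The offline paths may depend on $k$. An algorithm is \emph{globally $\alpha$-fair}, or has \emph{competitive ratio} $\alpha$, if
\[
S_k(b)\ge \opt_k/\alpha\qquad\text{for all }k\in[N]
\]
after every arrival. For a randomized algorithm we replace $S_k(b)$ by its expectation, and the adversary is oblivious.

This notion is also called prefix competitiveness or approximate majorization~\cite{KRT,KK,GMP05}. A rate vector $b$ satisfies it if and only if $f(b)\ge f(x)/\alpha$ for every feasible $x$ and every symmetric, concave, nondecreasing function $f$ with $f(0)=0$~\cite{GM}. These functions include all $p$-means with $p\le1$, among them the Nash welfare.

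We measure the load of an instance by
\[
U=c_{\max}/\opt_1\ \ge 1 .
\]
With unit capacities, $U$ is the least possible maximum number of sessions on an edge. It is not bounded by any function of $m$.

\paragraph{Earlier work.}
Goel, Meyerson and Plotkin~\cite{GMP01} introduced online fair routing. On $n$-vertex networks they obtained the ratio $O(\log^2 n\log^{1+\epsilon}U)$ with irrevocable rates. They also obtained $O(\log^2n\log U)$ when each session gets a fixed weight and edges are shared in proportion to the weights. Buchbinder and Naor~\cite{BN06} reduced the factor $\log^2 n$ to $\log n$. These guarantees hold for each coordinate of the sorted rate vector, which is stronger than global fairness. All of them contain a factor $\log U$.

The special case of assigning jobs to $m$ machines is well understood. There, Goel, Meyerson and Plotkin~\cite{GMP05} proved that greedy assignment is globally $O(\log N)$-fair. Answering their question, Buchbinder and Naor~\cite{BN06fair} removed the dependence on $N$ and obtained the tight bound $\Theta(\log m)$. See~\cite{BDK} for recent work on majorization in bipartite online allocation. Offline, with fixed routes or splittable flows, a ratio logarithmic in $N$, $m$ and $c_{\max}/c_{\min}$ is achievable~\cite{KK,GM,CG}.

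For online routing in networks, two questions have, to our knowledge, remained open. Is there a polylogarithmic guarantee in terms of the network size alone? Can a single logarithm suffice, as it does for machines and offline? The best lower bound we know of for global fairness with adjustable rates is $\Omega(\log m)$. Lower bounds for coordinate-wise competitiveness or for irrevocable rates~\cite{GMP01,BN06} do not carry over. We answer the first question positively and the second negatively, with matching bounds.

\section{Algorithms \& Main Results}

Our algorithm has two parts. Algorithm~\ref{alg:route} gives each arriving session a path $P_i$ and a \emph{level} $\nu_i$, which is a tentative rate. Algorithm~\ref{alg:rate} converts levels into feasible rates. The \emph{width} of a path is the smallest capacity on it.

\paragraph{Routing.}
Levels are integer powers of $2$, possibly with negative exponents. Let $\Lambda=16m$. The \emph{scale} of an edge $e$ is the integer power $\sigma$ of $\Lambda$ with $\sigma\le c_e<\Lambda\sigma$. We keep a \emph{pool} $(w,\sigma)$ for every level $w$ and every $\sigma$ that is the scale of some edge of capacity at least $w/2$. Its edges and their capacities are
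\[
E_{w,\sigma}=\{e: c_e\ge\max\{w/2,\ \sigma/\Lambda\}\},\qquad c_e^\sigma=\min\{c_e,\ \Lambda^2\sigma\}.
\]
Every pool has $\Lambda\sigma>w/2$, so $c^\sigma_e\ge w/2$ on all of its edges. Each pool has its own utilizations $z_e$, initially zero, and charges for edge $e$ the price
\begin{equation}\label{eq:price}
\phi(z_e)=\Lambda^{-3}\exp(z_e/8).
\end{equation}

\begin{algorithm}[ht]
\caption{Routing of an arriving session $i$}\label{alg:route}
\begin{algorithmic}[1]
\For{each level $w\le 2c_{\max}$, in decreasing order}
\For{each pool $(w,\sigma)$, in decreasing order of $\sigma$}
\State find a path $P\in\calP_i$ in $E_{w,\sigma}$ of minimum price $\sum_{e\in P}\phi(z_e)$ in this pool;
\If{$P$ exists and its price is at most $1$}
\State the pool \emph{accepts} $i$: set $z_e\gets z_e+w/c^\sigma_e$ for all $e\in P$;
\State \Return $P_i=P$ and $\nu_i=w$.
\EndIf
\EndFor
\EndFor
\end{algorithmic}
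\end{algorithm}

The loop terminates. Every level $w\le c_{\min}$ has a pool containing all edges, and such a pool accepts any session if it has not been used before.

\paragraph{Rates.}
Let $n_w$ be the current number of sessions of level $w$, and call $wn_w$ the \emph{mass} of that level. The first $m$ sessions of each level are \emph{senior} and keep their tentative rate. The others are rounded down to \emph{record} levels, at which the mass doubles. A session on a narrow path is rounded down further.

\begin{algorithm}[ht]
\caption{Rate assignment after each arrival}\label{alg:rate}
\begin{algorithmic}[1]
\State let $A=120\ln\Lambda+10$, and let $\kappa_i$ be the width of $P_i$;
\State let $w_1$ be the lowest nonempty level, $\mu_1$ its mass, and $\mu_0=0$;
\State for $t=1,2,\dots$, let $w_{t+1}$ be the lowest level above $w_t$ whose mass is at least $2\mu_t$, and let $\mu_{t+1}$ be its mass; stop at $t=T$ when there is none, and put $w_{T+1}=\infty$;
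\For{each session $i$}
\State $r_i=\max\{w_t: t\in[T],\ w_t\le\nu_i,\ \mu_{t-1}\le 8Am\,\kappa_i\}$;
\State $\hat b_i=\nu_i$ if $i$ is senior, and $\hat b_i=r_i$ otherwise;
\EndFor
\State \Return $b=\hat b/\rho$, where $\rho=\max_{e}\sum_{i:\,e\in P_i}\hat b_i/c_e$.
\end{algorithmic}
\end{algorithm}

The index $t=1$ always qualifies in the definition of $r_i$, so $w_1\le r_i\le\hat b_i\le\nu_i$. The output is feasible by the choice of $\rho$. Our main results are as follows.

\begin{thm}\label{thm:ub}
On every directed or undirected network, Algorithms~\ref{alg:route} and~\ref{alg:rate} run in polynomial time and have competitive ratio
\[
O\big(\log m\cdot\log(2\min\{m,U\})\big)=O(\log^2m).
\]
They need no advance knowledge of $N$ or $U$.
\end{thm}

\begin{thm}\label{thm:lb}
For all $m\ge2$ and $U_0\ge2$, there is a directed acyclic network with at most $m$ edges, all of capacity $1$, on which every randomized online algorithm has competitive ratio
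\[
\Omega\big(\log m\cdot\log\min\{m,U_0\}\big),
\]
even on instances with $U\le U_0$ and $N\le m$.
\end{thm}

Together, the theorems determine the optimal ratio up to a constant factor for all $m$ and $U$, and show that randomization gains at most a constant. The lower bound allows arbitrary rate adjustments, so it also applies to the more restrictive models of~\cite{GMP01,BN06}.

The upper bound does use the freedom to raise and lower rates, and fixed weights cannot replace that freedom. A \emph{fixed-weight} algorithm gives session $i$ a permanent weight $g_i>0$, and its rates are $b_i=\min_{e\in P_i}c_e g_i/\sum_{j:\,e\in P_j}g_j$. The next statement is the global-fairness analogue of a coordinate-wise bound in~\cite{GMP01}.

\begin{thm}\label{thm:weights}
On a line with $m$ unit edges, every deterministic fixed-weight algorithm has competitive ratio $\Omega(\min\{m,\sqrt{\log U_0}\})$ on instances with $U\le U_0$, for every integer $U_0\ge2$.
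\end{thm}

Several ingredients are known. Exponential prices for admission are due to Awerbuch, Azar and Plotkin~\cite{AAP}. One admission process per rate is used in~\cite{GMP01,BN06}. Copies of the network with truncated capacities come from~\cite{BN06}, and Lemma~\ref{lem:exact} is a variant of the result there that the full offline throughput can be matched with logarithmic congestion. The new parts of the upper bound are Lemma~\ref{lem:opt} and the rate rule, under which only $O(\log m)$ distinct rates matter on any one edge.

The lower bound combines random halving, as in~\cite{ANR}, with sessions of geometrically varying lengths, as in offline fairness bounds~\cite{KK}. We place them in two different dimensions so that their losses multiply. A convexity argument in the style of Behrend and Hesse~\cite{Behrend,Hesse} turns the resulting set system into a network. That network is directed, and we do not know whether undirected networks admit a smaller ratio.

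\section{Proof of the Upper Bound}

Fix any moment, at which $N$ sessions have arrived. Write $N_{<w}$ and $N_{\ge w}$ for the numbers of sessions with $\nu_i<w$ and $\nu_i\ge w$. For a feasible solution $(Q_i,x_i)$ of~\eqref{p:offline}, let $q_i$ be the width of $Q_i$. Then $x_i\le q_i$. Moreover,
\begin{equation}\label{eq:narrow}
\sum\nolimits_{i:\,q_i<s}x_i\le ms\qquad\text{for every }s>0,
\end{equation}
because each of these sessions crosses one of at most $m$ edges of capacity below $s$.

\subsection{Load and throughput of one level}

\begin{lem}\label{lem:load}
For every level $w$ and edge $e$,
\[
w\cdot|\{i:\nu_i=w,\ e\in P_i\}|\le Ac_e\qquad\text{and}\qquad w\cdot|\{i:\nu_i\ge w,\ e\in P_i\}|\le 2Ac_e .
\]
\end{lem}

\begin{proof}
A pool uses $e$ only when $\phi(z_e)\le1$, that is, when $z_e\le24\ln\Lambda$. Each use adds $w/c_e^\sigma\le2$ to $z_e$. So $w$ times the number of sessions that pool $(w,\sigma)$ routes through $e$ is at most $(24\ln\Lambda+2)c^\sigma_e$.

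Pools containing $e$ have $\sigma\le\Lambda c_e$. Three powers of $\Lambda$ lie in $(c_e/\Lambda^2,\Lambda c_e]$, and each has $c_e^\sigma\le c_e$. For the smaller powers, the values $c_e^\sigma=\Lambda^2\sigma\le c_e$ sum to at most $2c_e$. The first bound follows since $A=5(24\ln\Lambda+2)$. Applying it to the levels $2^jw$ with weights $2^{-j}$, $j\ge0$, gives the second.
\end{proof}

The next lemma loses no constant factor. This matters because $S_k$ depends on the exact number of poorly served sessions.

\begin{lem}\label{lem:exact}
Let $w$ be a level, and let $(Q_i,x_i)$ be feasible with $x_i\le w$ for all $i$. Then
\[
\sum_{i:\ \nu_i<w,\ q_i\ge w/2}x_i\;+\sum_{i:\ \nu_i=w}x_i\ \le\ wn_w .
\]
\end{lem}

\begin{proof}
If $w>2c_{\max}$, both sums are empty. Otherwise call session $i$ \emph{wide} if $\nu_i\le w$ and $q_i\ge w/2$. For a wide session, let $\sigma_i$ be the power of $\Lambda$ with $\sigma_i\le q_i<\Lambda\sigma_i$. The pool $(w,\sigma_i)$ exists and contains $Q_i$. We call it the \emph{home} of $i$. A wide session is \emph{refused} if it was offered to its home and was not accepted there. Every wide session with $\nu_i<w$ is refused. A wide session that is not refused is accepted by a pool $(w,\sigma)$ with $\sigma\ge\sigma_i$. Put $x_i'=0$ if $i$ is refused, and $x'_i=x_i$ otherwise.

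Fix a pool $(w,\sigma)$. Let $\calA$ be the set of sessions it accepted, and $\calR$ the set of refused sessions whose home it is. We claim that
\begin{equation}\label{eq:pool}
\sum_{i\in\calR}x_i\le D,\qquad\text{where } D=\sum_{i\in\calA}(w-x_i').
\end{equation}
Summing~\eqref{eq:pool} over the pools of level $w$ gives $\sum_{i\text{ refused}}x_i+\sum_{i:\nu_i=w}x_i'\le wn_w$, which is the lemma.

Since $D\ge0$, we may assume $\calR\ne\emptyset$. Let $y_e=\phi(z_e)$ be the current prices of the pool, write $y(Q)=\sum_{e\in Q}y_e$, and let $\Phi=\sum_{e\in E_{w,\sigma}}c_e^\sigma y_e$. Prices never fall, so $y(Q_i)>1$ for $i\in\calR$. All edges of such a path have $c_e^\sigma\ge\sigma$. Hence $\Phi\ge\sigma$.

The initial value of $\Phi$ is at most $m\cdot\Lambda^2\sigma\cdot\Lambda^{-3}=\sigma/16$. Suppose $i\in\calA$ was accepted at price $p_i\le1$. Since $w/(8c_e^\sigma)\le1/4$ and $e^u-1\le2u$ on $[0,1]$, this raised $\Phi$ by at most $wp_i/4$. We bound $wp_i$ in three cases.
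\begin{enumerate}
\item Session $i$ is refused or is not wide. Then $x_i'\le w/2$, so $wp_i\le2(w-x_i')$.
\item Session $i$ is wide, is not refused, and has $q_i<\sigma/\Lambda$. Then $wp_i\le(w-x_i')+x_i$. By~\eqref{eq:narrow}, these $x_i$ sum to at most $\sigma/16$.
\item Session $i$ is wide, is not refused, and has $q_i\ge\sigma/\Lambda$. Then $Q_i$ lies in the pool, so $p_i\le y(Q_i)$ and $wp_i\le(w-x_i')+x_i\,y(Q_i)$.
\end{enumerate}
Let $\calA_3$ be the set of sessions in the third case. Every $i\in\calR\cup\calA_3$ has $Q_i\subseteq E_{w,\sigma}$ and $q_i<\Lambda\sigma$. By~\eqref{eq:narrow}, their total rate is at most $m\Lambda\sigma\le\Lambda^2\sigma$. They therefore respect the truncated capacities $c_e^\sigma$, and
\begin{equation}\label{eq:dual}
\sum_{i\in\calR\cup\calA_3}x_i\,y(Q_i)\le\Phi .
\end{equation}
Adding up the increases of $\Phi$ and using $\sigma\le\Phi$, we get
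\[
\Phi\le\frac{\sigma}{16}+\frac14\Big(2D+\frac\sigma{16}+\Phi\Big)\le\frac D2+\frac\Phi2 .
\]
So $\Phi\le D$. Finally, \eqref{eq:dual} and $y(Q_i)>1$ give $\sum_{i\in\calR}x_i\le\Phi$, which proves~\eqref{eq:pool}.
\end{proof}

\begin{lem}\label{lem:range}
Every session has $\opt_1/2<\nu_i\le2c_{\max}$. Hence at most $\log_2U+3$ levels are nonempty.
\end{lem}

\begin{proof}
Take the level $w$ with $\opt_1/2<w\le\opt_1$. Some feasible solution has $x_i=w$, and thus $q_i\ge w$, for all $i$. Lemma~\ref{lem:exact} gives $wN_{<w}+wn_w\le wn_w$, so $N_{<w}=0$. The bound $\nu_i\le 2c_{\max}$ holds by construction.
\end{proof}

\subsection{Bounding the offline optimum}

For a level $\theta$, define
\[
F_k(\theta)=\theta\,(k-N_{<\theta})+\sum_{w<\theta}w\min\{n_w,m\}.
\]
Below $\theta$, only the senior sessions contribute to the sum.

\begin{lem}\label{lem:opt}
For every $k\in[N]$, there is a level $\theta$ with $N_{<\theta}<k$ and $\opt_k\le2F_k(\theta)$.
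\end{lem}

\begin{proof}
Let $(Q_i,x_i^*)$ attain $\opt_k$, and let $\tau>0$ be the $k$-th smallest entry of $x^*$. Take the level $\theta$ with $\theta\le\tau<2\theta$, and put $x_i=\min\{x_i^*,\theta\}$. The $k$ smallest entries shrink by a factor of at most $2$, and the other $N-k$ entries become $\theta$. Thus
\begin{equation}\label{eq:cap}
\opt_k/2\le\sum\nolimits_i x_i-(N-k)\theta .
\end{equation}

Let $\omega_i$ be the level with $\omega_i/2\le q_i<\omega_i$. Place session $i$ in the group indexed by $\min\{\theta,\max\{\nu_i,\omega_i\}\}$.

Consider a group $w<\theta$. Its sessions have $x_i\le q_i<w$, so their total rate is at most $mw$ by~\eqref{eq:narrow}. Each of them has either $\nu_i=w$, or $\nu_i<w$ and $q_i\ge w/2$. Lemma~\ref{lem:exact}, applied to the rates $\min\{x_i,w\}$, shows that their total is also at most $wn_w$.

In group $\theta$, each session with $\nu_i>\theta$ contributes at most $\theta$. The others have either $\nu_i=\theta$, or $\nu_i<\theta$ and $q_i\ge\theta/2$. By Lemma~\ref{lem:exact} they contribute at most $\theta n_\theta$ together. Therefore
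\[
\sum\nolimits_i x_i\le\theta N_{\ge\theta}+\sum_{w<\theta}w\min\{n_w,m\},
\]
and~\eqref{eq:cap} gives $\opt_k\le2F_k(\theta)$.

If $N_{<\theta}\ge k$, then
\[
F_k(\theta/2)-F_k(\theta)=\frac\theta2\,(N_{<\theta}-k)+\frac\theta2\,\big(n_{\theta/2}-\min\{n_{\theta/2},m\}\big)\ge0 .
\]
We may therefore halve $\theta$ until $N_{<\theta}<k$. This happens at the latest when $\theta\le w_1$.
\end{proof}

\subsection{Fairness and congestion of the rates}

We first count the sessions that are rounded down.

\begin{lem}\label{lem:count}
Let $t\in[T]$, and let $\theta$ be a level with $w_t\le\theta\le w_{t+1}$. Then
\begin{align}
w_t\cdot|\{i:\nu_i\ge w_t,\ r_i<w_t\}|&\le\mu_{t-1}/4,\label{eq:a}\\
\theta\cdot|\{i:\nu_i\ge\theta,\ r_i\le w_t\}|&\le5\mu_t .\label{eq:b}
\end{align}
\end{lem}

\begin{proof}
A session counted in~\eqref{eq:a} crosses an edge of capacity below $\mu_{t-1}/(8Am)$. Summing the second bound of Lemma~\ref{lem:load} over these edges, of which there are at most $m$, gives~\eqref{eq:a}.

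Every level $w$ with $w_t\le w<w_{t+1}$ has $n_w<2\mu_t/w$. So the sessions with $\theta\le\nu_i<w_{t+1}$ contribute at most $\theta\sum_{w\ge\theta}2\mu_t/w=4\mu_t$ to~\eqref{eq:b}. Any other session counted there has $\nu_i\ge w_{t+1}>r_i$, which requires $t<T$. By~\eqref{eq:a} for $t+1$, those sessions contribute at most $\mu_t/4$.
\end{proof}

\begin{lem}\label{lem:fair}
For every $k\in[N]$, we have $S_k(\hat b)\ge\opt_k/14$.
\end{lem}

\begin{proof}
Take $\theta$ from Lemma~\ref{lem:opt}, and let $K$ be any set of $k$ sessions. It suffices to show that $F_k(\theta)\le7\sum_{i\in K}\hat b_i$. Define
\[
v_i=\begin{cases}\theta&\text{if }\nu_i\ge\theta,\\ \nu_i&\text{if $\nu_i<\theta$ and $i$ is senior},\\ 0&\text{otherwise.}\end{cases}
\]
All entries are at most $\theta$, so
\[
\sum_{i\in K}v_i\ \ge\ \sum_{i\in[N]}v_i-(N-k)\theta\ =\ F_k(\theta).
\]
If $\theta\le w_1$, then $\hat b_i\ge v_i$ for all $i$ and we are done.

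Otherwise choose $t\in[T]$ with $w_t<\theta\le w_{t+1}$. If $\hat b_i<v_i$, then $\nu_i\ge\theta$ and $r_i<\theta$, so $r_i\le w_t$. By~\eqref{eq:b},
\[
F_k(\theta)\le\sum_{i\in K}\hat b_i+5\mu_t .
\]
Since $k>N_{<\theta}\ge N_{<w_t}+n_{w_t}$, the set $K$ contains at least $n_{w_t}$ sessions with $\nu_i\ge w_t$. By~\eqref{eq:a},
\[
\sum_{i\in K}\hat b_i\ \ge\ w_tn_{w_t}-\mu_{t-1}/4\ \ge\ 7\mu_t/8 .
\]
Hence $F_k(\theta)\le(1+40/7)\sum_{i\in K}\hat b_i\le7\sum_{i\in K}\hat b_i$.
\end{proof}

\begin{lem}\label{lem:cong}
The scaling factor satisfies $\rho=O\big(\log m\cdot\log(2\min\{m,U\})\big)$.
\end{lem}

\begin{proof}
Since $\hat b_i\le\nu_i$, Lemmas~\ref{lem:load} and~\ref{lem:range} give $\rho\le A(\log_2U+3)$. As $A=O(\log m)$, it remains to prove $\rho=O(A\log m)$. Fix an edge $e$.

\emph{Senior sessions.} The levels $w\le c_e/m$ have at most $m$ senior sessions each, so their total rate is at most $2c_e$. Levels above $2c_e$ do not use $e$. At most $\log_2m+2$ levels remain, and each puts at most $Ac_e$ on $e$.

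\emph{Other sessions.} By~\eqref{eq:b} with $\theta=w_t$, the non-senior sessions with $r_i=w_t$ have total rate at most $5\mu_t$ in the whole network. The masses $\mu_t$ at least double with $t$, so all indices with $\mu_t\le c_e$ together contribute at most $10c_e$. Indices with $\mu_{t-1}>8Am\,c_e$ contribute nothing on $e$, by the definition of $r_i$. The remaining indices are consecutive, and all but the last have $c_e<\mu_t\le8Am\,c_e$. So there are at most $\log_2(8Am)+2$ of them. By Lemma~\ref{lem:load}, each contributes at most $2Ac_e$.

Altogether, $\rho\le12+A(\log_2m+2)+2A(\log_2(8Am)+2)=O(A\log m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
By Lemma~\ref{lem:fair}, $S_k(b)=S_k(\hat b)/\rho\ge\opt_k/(14\rho)$ for all $k$, and Lemma~\ref{lem:cong} bounds $\rho$.

Since $\opt_1\ge c_{\min}/N$, Lemma~\ref{lem:range} shows that a session visits $O(\log(2Nc_{\max}/c_{\min}))$ levels. Each level has at most $m$ pools, and each pool needs one shortest-path computation. Algorithm~\ref{alg:rate} is clearly polynomial. If exact rational arithmetic is wanted, one may multiply a price by $1+w/(4c_e^\sigma)$ at each use instead of by $\exp(w/(8c_e^\sigma))$. Prices then remain at least $\phi(z_e)$, and $\Phi$ still grows by at most $wp_i/4$ per acceptance, so the proofs are unchanged.
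\end{proof}

\section{Proofs of the Lower Bounds}

Fix integers $R\ge J\ge1$. We construct a network with $2^{O(R)}$ edges and a random instance with $U\le2^J$ that forces the ratio $\Omega(RJ)$. The instance has $J$ classes of sessions, and each class matters for a different value of $k$. Over $R$ rounds, a constant fraction of every class is likely to be routed through one unpredictable set of edges.

\subsection{The network}

Let $X=[2^R]\times[32^J]$ be a grid of $L=2^R32^J$ \emph{cells}, and fix a linear order on $X$. A \emph{dyadic interval of depth $r$} is one of the $2^r$ equal consecutive parts of the row set $[2^R]$. For $j\in[J]$, a \emph{$j$-block} is one of the $32^j$ equal consecutive parts of the column set $[32^J]$. A \emph{rectangle} is a set $I\times B$, where $I$ is a dyadic interval of depth between $1$ and $R$, and $B$ is a block. Number the rectangles $a=1,\dots,h$, where $h\le4L$. Put $p=Lh^2$ and $u_a=(1,a,a^2)$.

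All edges have capacity $1$. They are of three kinds.
\begin{itemize}
\item For every cell $x$ and every \emph{shift} $g\in\mathbb Z_p^3$, there is a directed \emph{resource edge} $(x,g)$. These edges are vertex-disjoint.
\item Let rectangle $a$ have cells $x_1<\dots<x_\ell$. For every $s<\ell$ and every $g$, a \emph{link} labelled $a$ leads from the head of $(x_s,g)$ to the tail of $(x_{s+1},g+u_a)$. Let $\pi(a,g)$ be the resulting path through $(x_1,g),(x_2,g+u_a),\dots,(x_\ell,g+(\ell-1)u_a)$.
\item For every dyadic interval $I$ of depth less than $R$, every block $B$ and every shift $g$, there is a new source and a new destination, called the \emph{pair} $(I,B,g)$. Its two \emph{options} are the rectangles $I'\times B$ and $I''\times B$, where $I',I''$ are the halves of $I$. For each option $a$, one edge leads from the source to the start of $\pi(a,g)$, and one from its end to the destination.
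\end{itemize}
The network is acyclic, since links advance in the order on $X$. As $L\le2^{6R}$, the number of edges is at most
\[
p^3(L+hL+2h)\le2^{16}L^{11}\le2^{82R}.
\]

\begin{lem}\label{lem:paths}
The pair $(I,B,g)$ is joined by exactly two paths, namely those through $\pi(a,g)$ for its two options $a$.
\end{lem}

\begin{proof}
A path joining the pair visits no other source or destination. It enters a resource edge of shift $g$ and follows links with some labels $a_1,\dots,a_d$, where $d<L$. It ends with the last resource edge of $\pi(a,g)$ for one of the options $a$. If $a$ has $\ell$ cells, then
\[
u_{a_1}+\dots+u_{a_d}\equiv(\ell-1)u_a\pmod p .
\]
All coordinates on both sides lie in $[0,p)$, so equality holds over the integers. Thus $d=\ell-1$, $\sum_s a_s=da$ and $\sum_s a_s^2=da^2$. It follows that $\sum_s(a_s-a)^2=0$, so every label is $a$. No vertex has two incoming links with the same label. Tracing the path backwards therefore gives $\pi(a,g)$.
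\end{proof}

\subsection{The instance}

Let $I_0=[2^R]$. For $r\in[R]$, let $I_r$ be one of the two halves of $I_{r-1}$, chosen by an independent fair coin. Sessions arrive in rounds $r=1,\dots,R$. In round $r$, for every $j\in[J]$, every $j$-block $B$ and every shift $g$, there arrive $2^{J-j}$ sessions \emph{of class $j$} for the pair $(I_{r-1},B,g)$.

Class $j$ has
\[
M_j=p^3R\,32^j\,2^{J-j}=p^3R\,2^J16^j
\]
sessions in total. Hence $N\le2M_J\le p^3L$, which is the number of resource edges. Let $k_j=M_j/4$.

\begin{lem}\label{lem:lbopt}
For every outcome of the coins, $U\le2^J$ and $\opt_{k_j}\ge p^3R\,32^j/11$ for all $j\in[J]$.
\end{lem}

\begin{proof}
Route each session of round $r$ through its option $(I_{r-1}\setminus I_r)\times B$. The row sets $I_{r-1}\setminus I_r$ are disjoint, so the rectangles used by any one class are disjoint. For a fixed rectangle $a$, the paths $\pi(a,g)$ are edge-disjoint. Hence a resource edge carries at most $2^{J-j'}$ sessions of class $j'$. Every other edge belongs to the route of a single $\pi(a,g)$, so it carries no more than a resource edge of that route.

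Fix $j$. Give rate $2^{j-J-1}$ to every session of class at least $j$, and rate $0$ to the rest. This is feasible, since $\sum_{j'\ge j}2^{J-j'}<2^{J-j+1}$. For $j=1$ it shows that $\opt_1\ge2^{-J}$. In general, fewer than $M_j/15$ sessions get rate $0$, so
\[
\opt_{k_j}\ge\Big(\frac14-\frac1{15}\Big)M_j\,2^{j-J-1}=\frac{11}{120}\,p^3R\,32^j\ge\frac{p^3R\,32^j}{11}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Run an $\alpha$-competitive randomized algorithm on the random instance, and let $b$ be its final rates. By Lemma~\ref{lem:paths}, it chooses one of two options for each session. Call a session of round $r$ \emph{hot} if the chosen option has row set $I_r$. Let $H_j$ be the total rate of the hot sessions of class $j$.

The single row $I_R$ lies in every $I_r$, and its cells have $p^332^J$ resource edges. A hot session of class $j$ crosses $32^{J-j}$ of them. Adding their capacity constraints gives
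\begin{equation}\label{eq:hot}
\sum_{j\in[J]}\frac{H_j}{p^3\,32^j}\le1 .
\end{equation}

Call class $j$ \emph{lucky} if fewer than $k_j$ of its sessions are hot. Let $f_r\in[0,1]$ be the fraction of its round-$r$ sessions that are hot. Condition on the algorithm's randomness and on $I_0,\dots,I_{r-1}$. This determines the paths of round $r$ and the values $f_1,\dots,f_{r-1}$, while $I_r$ is still a uniformly random half. So $f_r$ has conditional mean $1/2$. All rounds contain equally many sessions of class $j$, and the Azuma--Hoeffding inequality gives
\[
\Pr[\text{class $j$ is lucky}]=\Pr\Big[\sum\nolimits_r f_r<R/4\Big]\le e^{-R/8}.
\]

If class $j$ is not lucky, then $S_{k_j}(b)\le H_j$. In any case, $S_{k_j}(b)\le\opt_{k_j}$. By Lemma~\ref{lem:lbopt} and~\eqref{eq:hot},
\[
\sum_{j\in[J]}\frac{S_{k_j}(b)}{\opt_{k_j}}\le\frac{11}R+|\{j:\text{class $j$ is lucky}\}| .
\]
For each fixed instance, the left side has expectation at least $J/\alpha$. Averaging over the coins gives
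\[
\frac J\alpha\le\frac{11}R+Je^{-R/8}.
\]
For $R\ge72$ we have $Je^{-R/8}\le Re^{-R/8}\le1/R$, and so $\alpha\ge RJ/12$.

Take $R=\lfloor(\log_2m)/82\rfloor$ and $J=\min\{R,\lfloor\log_2U_0\rfloor\}$. This proves the theorem when $R\ge72$. For the remaining, bounded values of $m$, it follows from $\alpha\ge1$.
\end{proof}

The bound loses only a factor of $2$ if the algorithm may split each session in proportions fixed on arrival. Indeed, keeping the heavier of the two paths and halving every rate gives a feasible single-path algorithm.

\subsection{Fixed weights}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Suppose the algorithm has ratio $\alpha\le m/2$. First, $m$ short sessions arrive, one on each edge. Let $\gamma$ be the largest of their weights. Then $U_0-1$ long sessions arrive, each crossing the whole line.

After the $s$-th long session, $\opt_1=1/(s+1)$, so $U\le U_0$ throughout. The rate of that session is at most its weight divided by $\gamma$, so its weight is at least $\gamma/(\alpha(s+1))$. The total weight $G$ of the long sessions therefore satisfies
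\[
G\ge\frac\gamma\alpha\ln\frac{U_0+1}{2}.
\]
At the end, each short session has rate at most $\gamma/G$, and the long sessions have total rate at most $1$. Since $\opt_N\ge m$, we get $m/\alpha\le1+m\gamma/G$. With $\alpha\le m/2$, this gives $G\le2\alpha\gamma$. Hence $2\alpha^2\ge\ln((U_0+1)/2)$.
\end{proof}

\end{document}
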